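# Exact bounds on the momentum correlations of a one-dimensional Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bunching and negative correlations between different momenta have been observed in weakly interacting one-dimensional Bose gases. We prove that both features are present at every positive temperature and every repulsive coupling, including the Tonks–Girardeau limit. The starting point is an exact inequality, valid in any trap: the grand canonical two-body density matrix lies between the determinant and the permanent of the one-body density matrix. We show that the regular part of the momentum correlations is negative at small momenta and after integration over opposite momenta, with a size proportional to the atom number. The bunching deficit at zero momentum bounds the departure from Wick's theorem at all orders. In a large uniform gas, the mode occupations become independent geometric variables, with a covariance of order $1/L$.

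***Introduction.*** The noise in the momentum distribution of a quantum gas probes its two-body coherence. Fang, Johnson, Roscilde and Bouchoule [1] measured this noise for a one-dimensional (1D) Bose gas, from the ideal Bose gas (IBG) regime to the quasicondensate (qBEC) regime. They found bunching throughout, and negative correlations between different momenta in the qBEC. They left the fermionized regime for future work.

The available theory treats particular regimes. Bouchoule, Arzamasovs, Kheruntsyan and Gangardt [2] split the correlations into shot noise, bunching and a regular part, assuming that the two-body density matrix factorizes at large distances. They computed the regular part analytically in the qBEC and numerically in the weakly interacting crossover. Bosonization describes long wavelengths [3,4]. For the Tonks–Girardeau (TG) ground state, Devillard *et al.* [5] obtained the occupation statistics at small and large momenta, and named finite temperature and finite coupling as open extensions. To our knowledge, neither the sign of the regular part nor the persistence of bunching has been established across the phase diagram.

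In this letter we prove both, with no small parameter and no local density approximation. We use bosonic counterparts of the inequalities of Lebowitz, Newman and Aizenman for classical ferromagnets [6–9]. The method combines Ginibre's duplication of the system [10] with a loop expansion of the kind used for quantum spins [11]. Related arguments have given Griffiths-type inequalities for quantum XY and Bose–Hubbard models [12,13], and geometric inequalities for XY and dimer models [14]. The proofs are in the supplementary material (SM).

***Model.*** With $\hbar=m=k_B=1$ and $\beta=1/T$, we consider the grand canonical state of

$$H=\int dx\,\Big[\tfrac12\partial_x\psi^\dagger\partial_x\psi+(V-\mu)\psi^\dagger\psi+\tfrac g2\psi^{\dagger}\psi^\dagger\psi\psi\Big],\qquad 0<g\le\infty. \tag{1}$$

The potential $V$ is any continuous function. The gas lies between hard walls, which may be arbitrarily far from the cloud, or on a ring of length $L\ge\sqrt\beta$. On the ring, momenta are multiples of $2\pi/L$ and $\int dp$ means $(2\pi/L)\sum_p$.

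The density matrices

$$G_k(X;Y)=\langle\psi^\dagger(x_1)\cdots\psi^\dagger(x_k)\psi(y_k)\cdots\psi(y_1)\rangle$$

are continuous and nonnegative, by the Feynman–Kac formula. We write

$$D=G_1(x_1;y_1)G_1(x_2;y_2),\qquad E=G_1(x_1;y_2)G_1(x_2;y_1),\qquad \tilde G_2=G_2-D-E.$$

Let $\psi_p=(2\pi)^{-1/2}\int dx\,e^{-ipx}\psi(x)$ and $n_p=\psi_p^\dagger\psi_p$. Then

$$\langle\delta n_p\delta n_{p'}\rangle=\delta(p-p')\langle n_p\rangle+B(p,p')+R(p,p'), \tag{2}$$

where $B=|\langle\psi_p^\dagger\psi_{p'}\rangle|^2$ is the bunching term. The regular part of Refs. [1,2] is

$$R(p,p')=-\iint\frac{dr\,dr'}{(2\pi)^2}\,e^{ipr+ip'r'}w(r,r'),\qquad w(r,r')=-\iint dy\,dy'\,\tilde G_2(y+r,y'+r';y,y'). \tag{3}$$

We denote the mean atom number by $N$, the kinetic energy by $E_{\rm kin}$, the density by $\rho(x)$ and its maximum by $\rho_*$. We set $\mu_*=\mu-\min V$ and $l_*=\max(\rho_*/T,\,T^{-1/2})$. For a degenerate cloud, $l_*$ is the phase correlation length $l_\phi=\rho/T$ at peak density.

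A *bounded family* is a set of clouds with common $g$ and $T$, on which $\mu_*$, $\rho_*$, $E_{\rm kin}/N$ and $N/\int\rho^2$ are bounded above. Any single cloud forms a bounded family. So do the large uniform rings at fixed $\mu$, because the pressure exists and is convex [15]. Below, $C$ stands for a pure number. The positive constants $c$, $C'$, $r_0$ and $p_0$ depend only on $g$, $T$ and the four bounds.

***Bounds in real space.*** For every cloud, at all points and for all $k$,

$$|D-E|\le G_2\le D+E, \tag{4}$$

$$G_k(X;Y)\le{\rm per}\,[G_1(x_i;y_j)]_{i,j\le k}. \tag{5}$$

Here per is the permanent (SM I and II). The right-hand sides contain the $G_1$ of the *interacting* gas, so the bounds remain useful at any degeneracy. For instance, the normalized pair correlation obeys $1-g_1^2\le g_2\le1+g_1^2$.

Equation (4) is equivalent to

$$0\le-\tilde G_2\le2\min(D,E). \tag{6}$$

The first inequality fixes the sign of $\tilde G_2$. The second shows that $\tilde G_2$ is small unless all four points are mutually coherent. The factorization assumed in Refs. [1,2] is therefore a consequence of the decay of $G_1$.

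***Negative correlations.*** By Eq. (6), $w\ge0$. In SM III we prove that, for every coupling and trap,

$$\iint dr\,dr'\Big(1+\frac{r^2+r'^2}{l_*^2}\Big)w(r,r')\le C\,NTl_*^4. \tag{7}$$

In SM IV we prove that, in every bounded family,

$$w(r,r')\ge cN\qquad\text{for }|r|,|r'|\le r_0. \tag{8}$$

Since $w$ is nonnegative, Eqs. (3) and (7) give

$$|R(p,p')|\le-R(0,0)\le C\,NTl_*^4. \tag{9}$$

The function $w$ is even under $(r,r')\to(-r,-r')$. Hence $R(p,p')-R(0,0)\le C(p^2+p'^2)NTl_*^6$, while Eq. (8) gives $R(0,0)\le-cN$. Thus

$$-C'N\le R(p,p')\le-cN\qquad\text{for }|p|,|p'|\le p_0. \tag{10}$$

The weight carried by opposite momenta is also negative and extensive:

$$\int dp\,R(p,-p)=-\frac1{2\pi}\int dr\,w(r,r)\le-cN. \tag{11}$$

This integral is the regular contribution to the crossover criterion of Ref. [1] in the limit of fine resolution. Its sign survives convolution with any even imaging response, which only multiplies $w(r,r)$ by the square of a real function. The negative correlations found in the qBEC are thus present at every point of the phase diagram with $g,T>0$.

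***Bunching.*** Define the bunching deficit at zero momentum,

$$\epsilon=2-g^{(2)}(0,0)=-R(0,0)/\langle n_0\rangle^2.$$

This one number controls the correlations of every order at all momenta. For every cloud (SM V),

$$\Big|\langle\psi^\dagger_{p_1}\cdots\psi^\dagger_{p_k}\psi_{q_k}\cdots\psi_{q_1}\rangle-{\rm per}\,[\langle\psi_{p_i}^\dagger\psi_{q_j}\rangle]\Big|\le\frac{k(k-1)}4\,k!\,\epsilon\,\langle n_0\rangle^k. \tag{12}$$

Equality holds for $k=2$ at zero momenta. In a bounded family $\langle n_0\rangle\ge cN$ (SM IV), so Eq. (9) gives $0<\epsilon\le C'/N$. Consequently $g^{(k)}(p,\dots,p)=k!+O(1/N)$ at every momentum for which $\langle n_p\rangle$ is of order $N$.

***Uniform gas.*** On a ring with $V=0$, the mode occupations are $N_p=(2\pi/L)n_p$, and

$$\langle\delta N_p\delta N_{p'}\rangle=\delta_{pp'}\langle N_p\rangle(1+\langle N_p\rangle)+(2\pi/L)^2R(p,p').$$

For any fixed $g$, $T$, $\mu$ and all large $L$, Eq. (10) becomes

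$$-\frac{C'}L\le\langle\delta N_p\delta N_{p'}\rangle\le-\frac cL\qquad\text{for }p\ne p',\quad|p|,|p'|\le p_0. \tag{13}$$

This includes opposite momenta.

The means $\langle N_p\rangle$ are bounded uniformly in $L$ (SM III). By Eq. (12), the joint factorial moments of any fixed number of distinct modes equal $\prod_jk_j!\langle N_{p_j}\rangle^{k_j}+O(1/L)$. These are the moments of independent geometric variables, and they determine the law. As $L\to\infty$, the joint distribution therefore approaches

$$\prod_j\frac{\langle N_{p_j}\rangle^{N_{p_j}}}{(1+\langle N_{p_j}\rangle)^{N_{p_j}+1}} \tag{14}$$

in total variation. This holds for arbitrary momenta, however strong the repulsion.

***Limiting regimes and crossover.*** Both sides of Eq. (4) are optimal. The IBG attains the upper bound. By the Bose–Fermi mapping, the TG gas attains the lower bound at leading order in the fugacity.

For a uniform qBEC, the formula of Ref. [2] gives $R(0,0)=-(28/\pi^2)NTl_\phi^4$, which is the scaling of Eq. (9). It also gives $R(p,-p)\propto(q^2-7)/(q^2+1)^3$ with $q=2l_\phi p$. One therefore cannot expect Eq. (10) to extend to all momenta.

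A measure of the crossover that covers all couplings is $\chi=-\iint R\big/\iint B$. The numerator is $w(0,0)$ and the denominator is ${\rm tr}\,G_1^2$. Equations (2), (6) and (8) give

$$0<\chi\le2,\qquad\langle\delta N^2\rangle=N+(1-\chi)\,{\rm tr}\,G_1^2. \tag{15}$$

The ratio tends to 0 in the IBG and to 2 in the dilute TG gas. It equals 1 in the qBEC theory of Ref. [2]. The atom number is sub-Poissonian exactly when $\chi>1$.

***Outlook.*** Equations (4), (5) and (12) also hold for the repulsive Bose–Hubbard model on any finite graph with nonnegative hopping amplitudes. They involve measurable quantities only, so a violation would certify that a gas is not in a grand canonical state of such a model. The ensemble matters: the lower bound in Eq. (4) fails for exactly one atom. We have not obtained $R$ in closed form at general coupling, nor the best constant in Eq. (7).

---

# SUPPLEMENTARY MATERIAL

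## I. TWO COPIES OF THE GAS

We start on a finite lattice, with

$$H=\sum_{ij}h_{ij}a_i^\dagger a_j+\frac U2\sum_in_i(n_i-1). \tag{S1}$$

Here $U>0$, and $h$ is real symmetric with $h_{ij}\le0$ for $i\ne j$. All matrix elements of $e^{-sH}$ in the occupation basis are nonnegative. Let $\Xi={\rm Tr}\,e^{-\beta H}$ and $a(Y)=a_{y_1}\cdots a_{y_k}$. For $0\le s\le\beta$ define

$$G_k^s(X;Y)=\Xi^{-1}{\rm Tr}\big[e^{-(\beta-s)H}a^\dagger(X)e^{-sH}a(Y)\big],$$

so that $G_k^0=G_k$.

Take two independent copies of the gas, labeled by arrows $\uparrow$ and $\downarrow$. A state with $n$ atoms in total is a symmetric function of $n$ pairs (site, arrow). On such functions $H_\uparrow+H_\downarrow$ acts as

$$\tilde H_n=\sum_rh^{(r)}+U\sum_{r<r'}\delta_{i_ri_{r'}}\big(1-\tfrac12e_{rr'}\big),\qquad e=\big(|{\uparrow\downarrow}\rangle+|{\downarrow\uparrow}\rangle\big)\big(\langle{\uparrow\downarrow}|+\langle{\downarrow\uparrow}|\big). \tag{S2}$$

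Indeed, the arrows of two atoms on the same site are in a symmetric state. The factor $1-e/2$ equals 1 on $\uparrow\uparrow$ and $\downarrow\downarrow$, and 0 on $\uparrow\downarrow+\downarrow\uparrow$.

A *diagram* is a pairing of the $n$ incoming and $n$ outgoing arrow indices. It defines a matrix whose element is 1 if every pair is consistent, and 0 otherwise. A pair joining the two sides is consistent if its arrows are equal. A pair on one side is consistent if its arrows are opposite. In a drawing, consistency means that each strand carries one orientation.

The identity, the permutations and $e_{rr'}$ are diagrams. Products and partial traces join strands. They produce a diagram multiplied by 2 for each closed loop.

Call an operator *admissible* if each of its matrix elements between site configurations is a combination of diagrams with nonnegative coefficients. Sums, products, partial traces and limits preserve this property. For large $\lambda$, the operator $\lambda-\tilde H_n$ is admissible. Hence so is $e^{-s\tilde H_n}=e^{-s\lambda}e^{s(\lambda-\tilde H_n)}$. The symmetrizer $\Pi_n$ is admissible too.

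Now attach an arrow to each entry of $X$ and $Y$. The corresponding two-copy function $G_k^s$ is the matrix element, between $X$ and $Y$, of

$$\Xi^{-2}\sum_{n\ge k}\frac{n!}{(n-k)!}\,{\rm Tr}_{k+1,\dots,n}\Big[\Pi_n\,e^{-(\beta-s)\tilde H_n}\big(1\otimes e^{-s\tilde H_{n-k}}\big)\Big].$$

This operator is admissible. On the other hand, the copies are independent, so the function factorizes. Suppose that $j$ entries of $X$ and $j$ entries of $Y$ carry $\downarrow$. Then

$$G_j^s(X_\downarrow;Y_\downarrow)\,G_{k-j}^s(X_\uparrow;Y_\uparrow)=\sum_{M\ \rm consistent}W_M. \tag{S3}$$

The sum runs over pairings $M$ of the $2k$ entries. The weights $W_M\ge0$ depend on $X$, $Y$ and $s$, but not on the arrows.

For $k=2$ there are three pairings:

- $W_\parallel$ joins $x_1y_1$ and $x_2y_2$;
- $W_\times$ joins $x_1y_2$ and $x_2y_1$;
- $W_\cap$ joins $x_1x_2$ and $y_1y_2$.

Choosing the set of $\downarrow$ entries to be empty, $\{x_1,y_1\}$ or $\{x_1,y_2\}$ gives

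$$G_2=W_\parallel+W_\times,\qquad D=W_\parallel+W_\cap,\qquad E=W_\times+W_\cap. \tag{S4}$$

Hence $\tilde G_2=-2W_\cap$ and $W_\cap\le\min(D,E)$. This proves Eqs. (4) and (6), for every $s$.

For general $k$, the function $G_k$ is the sum of $W_M$ over the pairings that join each $x$ to a $y$. Such a pairing joins $x_1$ to one entry $y_j$. It is then consistent with the choice $X_\downarrow=\{x_1\}$, $Y_\downarrow=\{y_j\}$. Therefore

$$G_k(X;Y)\le\sum_jG_1(x_1;y_j)\,G_{k-1}(X\setminus x_1;Y\setminus y_j),$$

and Eq. (5) follows by induction.

## II. CONTINUUM LIMIT

For $g<\infty$, discretize Eq. (1) with spacing $\eta$. Thus $\psi=a/\sqrt\eta$, $U=g/\eta$, and $h$ is the finite-difference version of $-\frac12\partial_x^2+V-\mu$.

At fixed atom number, this is a standard approximation of quadratic forms. The forms converge on smooth functions. Sequences of bounded energy are relatively compact in $L^2$, as are their restrictions to the contact planes. By the min–max principle, eigenvalues and spectral projectors converge. The free lattice levels are at least $4/\pi^2$ times the free continuum levels, which dominates the high-energy tail. So $e^{-\beta H}$ converges in trace norm in each sector.

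To sum over sectors, let $\Xi_\eta(z)={\rm Tr}\,z^{\hat N}e^{-\beta H}$. The continuum function $\Xi(z)$ is entire, since the ground-state energy grows faster than linearly with the atom number. Let $z_0$ be the supremum of the $z>0$ for which $\Xi_\eta(z)$ stays bounded as $\eta\to0$. Comparison with the ideal gas gives $z_0>0$. Below $z_0$, $\Xi_\eta$ converges to $\Xi$ together with its derivatives.

The lattice version of Eq. (4) implies $\langle\hat N(\hat N-1)\rangle\le2\langle\hat N\rangle^2$ at every $z$. This says that $1/\Xi_\eta$ is convex, so it lies above its tangent at any $z<z_0$. Thus $\Xi_\eta$ stays bounded at every point below $z+\Xi(z)/\Xi'(z)$. If $z_0$ were finite, taking $z$ close to $z_0$ would give a contradiction. Hence $z_0=\infty$, and every $G_k$ converges in trace norm.

Convergence of the partition function at neighboring temperatures bounds the mean kinetic energy. The densities are therefore equicontinuous, and $\rho_*$ converges as well. Pointwise inequalities pass to the limit almost everywhere, and then everywhere by continuity.

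Finally, the quadratic forms increase to the TG form as $g\to\infty$. The same convergence statements then hold by dominated convergence. We may thus argue on the lattice in what follows and take both limits at the end.

## III. UPPER BOUND ON THE REGULAR PART

### A. Decay of $G_1$

We use the complex rotation of McBryan and Spencer [16], in the operator form of Koma and Tasaki [17]. Equation (5) controls the unbounded occupations. Write $\hat A=\sum A_{ij}a_i^\dagger a_j$ for a one-body matrix $A$, and set

$$\Lambda=1+\|G_1\|,\qquad t=\frac1{4\beta\Lambda},\qquad\kappa=\min\Big(\sqrt t,\ \frac1{8\beta\rho_*}\Big).$$

Let $f,f'\ge0$ be unit vectors supported in intervals $I,J$ at distance $r>0$, and let $F=a^\dagger(f)a(f')$. Define

$$\phi(x)=\kappa\min({\rm dist}(x,I),r),\qquad S=e^{\sum_i\phi_in_i}.$$

Then $SFS^{-1}=e^{-\kappa r}F$. The Hermitian part of $S(H-te^{\kappa r}F)S^{-1}$ is at least $H-\hat A$, where

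$$A={\rm diag}(\omega)+\frac t2\big(|f\rangle\langle f|+|f'\rangle\langle f'|\big),\qquad\omega_i=\sum_j|h_{ij}|\big[\cosh(\phi_i-\phi_j)-1\big].$$

As $\eta\to0$, $\omega\to\phi'^2/2$. With $K=e^{\beta A}-1$, we have

$$\beta te^{\kappa r}\langle F\rangle\le\frac{{\rm Tr}\,e^{-\beta(H-te^{\kappa r}F)}}\Xi\le\frac{{\rm Tr}\,e^{-\beta(H-\hat A)}}\Xi\le\langle e^{\beta\hat A}\rangle\le\frac1{\det(1-KG_1)}. \tag{S5}$$

The four steps are justified as follows.

1. All terms of the Dyson series in $t$ are nonnegative, and we keep the linear one.
2. In each sector, $|{\rm Tr}\,e^{Z}|\le{\rm Tr}\,e^{(Z+Z^\dagger)/2}$.
3. This is the Golden–Thompson inequality.
4. We have $e^{\beta\hat A}={:}e^{\hat K}{:}$, and $K$ has nonnegative entries. Apply Eq. (5) to each term. The resulting series is the ideal-gas one, and it sums to the inverse determinant when $\|K\|\|G_1\|<1$.

Up to terms that vanish with $\eta$, $\beta\|A\|\le1/(4\Lambda)$. Hence $0\le K\le2\beta A$ as operators, and $\|K\|\|G_1\|\le1/2$. The logarithm of the right-hand side of Eq. (S5) is then at most

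$$2\,{\rm tr}(KG_1)\le4\beta\,{\rm tr}(AG_1)\le4\beta\rho_*\kappa^2r+1\le\kappa r/2+1.$$

We used that $|\phi'|=\kappa$ on a set of length at most $2r$ and vanishes elsewhere. Since $G_1$ has nonnegative entries, the norm of a block is attained on nonnegative vectors. As $4e<11$,

$$\|1_IG_11_J\|\le11\Lambda\,e^{-\kappa r/2}. \tag{S6}$$

It remains to bound $\Lambda$. Put $\ell=10/\kappa$ and divide the system into equal cells of length between $\ell$ and $2\ell$. Use a single cell if the system is shorter than $\ell$. Let $N_I$ be the mean atom number in cell $I$. Positivity of the operator $G_1$ gives

$$\|1_IG_11_J\|\le\sqrt{N_IN_J}\le2\rho_*\ell.$$

Use this bound for equal and adjacent cells, and Eq. (S6) for the others. The norm of $G_1$ is at most the largest row sum of the block norms, so

$$\Lambda-1\le6\rho_*\ell+22\Lambda\sum_{j\ge1}e^{-5j}\le60\rho_*/\kappa+\Lambda/2.$$

Since $1/\kappa=\max(2\sqrt{\beta\Lambda},\,8\beta\rho_*)$, we conclude that

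$$\Lambda\le C\,Tl_*^2,\qquad\ell\le C\,l_*. \tag{S7}$$

On a uniform ring, $\langle N_p\rangle\le\Lambda$.

### B. Summation over cells

Let $d_{IJ}$ be the distance between two cells, counted in cells. The geometric mean of the two bounds on the block norm gives

$$\int_I\!\int_JG_1\le C\ell\,\Lambda^{1/2}(N_IN_J)^{1/4}e^{-5d_{IJ}/2}.$$

Integrate Eq. (6) over $x_a\in I_a$ and $y_b\in J_b$, with $a,b=1,2$:

$$\int|\tilde G_2|\le2\Big(\int D\int E\Big)^{1/2}\le C\ell^2\Lambda\,(N_{I_1}N_{I_2}N_{J_1}N_{J_2})^{1/4}\exp\Big(-\frac54\sum_{a,b}d_{I_aJ_b}\Big).$$

The four distances connect all four cells. Bound the geometric mean of the atom numbers by their arithmetic mean. For each of the four resulting terms, sum first over the other three cells. The total is at most $C\ell^2\Lambda N\le CNTl_*^4$.

The weight in Eq. (7) is at most $C(1+\sum d_{I_aJ_b})^2$, so it changes only the constant. This proves Eq. (7).

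## IV. LOWER BOUND ON THE REGULAR PART

Two atoms in contact lose weight of order $g\sqrt s$ in a short imaginary time $s$. We show that all competing effects are of order $s$. Lattice sums are written as integrals.

Let $H_k$ be the Hamiltonian of $k$ atoms alone, including $V-\mu$. Dropping the repulsion between these atoms and the others increases the heat kernel. Entry by entry,

$$\psi(Y)e^{-sH}\le\int dY'\,e^{-sH_k}(Y,Y')\,e^{-sH}\psi(Y'). \tag{S8}$$

Let $\rho_s(x)=G_1^s(x;x)$. The Cauchy–Schwarz inequality gives $G_1^s(x;y)\le\sqrt{\rho_s(x)\rho_s(y)}$. Combining this with Eq. (S8) and with Eq. (S4) at time $s$,

$$G_2(X;Y)\le2\int dY'\,e^{-sH_2}(Y,Y')\sqrt{\rho_s(x_1)\rho_s(x_2)\rho_s(y_1')\rho_s(y_2')}. \tag{S9}$$

Equation (S8) with $k=1$ also gives

$$\rho_{\beta/2}(x)\le\int dy\,e^{-\beta H_1/2}(x,y)\langle\psi(y)\psi^\dagger(x)\rangle\le e^{\beta\mu_*/2}\big(\rho_*+C/\sqrt\beta\big)\equiv C_1.$$

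By its spectral representation, $\rho_s$ is log-convex in $s$. For $\theta=4s/\beta\le1$, this implies $\rho_s^2\le\rho^{2-\theta}C_1^\theta\le\rho^2+\theta C_1\rho$.

Now translate all four points in Eq. (S9) by $y$ and integrate over $y$. The kernel $e^{-sH_2}$ is at most $e^{2s\mu_*}$ times the translation-invariant kernel with no potential and no walls. Hölder's inequality gives

$$\int dy\,G_2(X+y;Y+y)\le2e^{2s\mu_*}\,\sigma_s(y_1-y_2)\Big(\int\rho^2+\theta C_1N\Big). \tag{S10}$$

Here $\sigma_s(r)$ is the total weight of that kernel on the line. On a ring the total weight is smaller.

In the continuum, $\sigma_s$ solves $\partial_s\sigma=\partial_r^2\sigma-g\delta(r)\sigma$ with $\sigma_0=1$. It is continuous in $r$, and

$$\sigma_s(0)=e^{g^2s/4}\,{\rm erfc}(g\sqrt s/2)=1-g\sqrt{s/\pi}+O(s).$$

For $g=\infty$, $\sigma_s(0)=0$.

In a bounded family, $N\le C'\int\rho^2$. We first fix $s$ small, and then $r_1$ small. This makes the right-hand side of Eq. (S10) at most $2(1-\delta)\int\rho^2$ for $|y_1-y_2|\le2r_1$, with $\delta>0$ uniform over the family.

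Translating the field by $x$ changes it by at most $|x|\sqrt{2E_{\rm kin}}$ in mean square norm. Therefore

$$\int dy\,|G_1(y+x;y+x')-\rho(y)|\le(|x|+|x'|)\sqrt{2NE_{\rm kin}}. \tag{S11}$$

Since $G_1\le\rho_*$, it follows that for $|x_a|,|y_b|\le r_1$ the translated integral of $D+E$ is at least $2\int\rho^2-C\rho_*r_1\sqrt{NE_{\rm kin}}$. After decreasing $r_1$ if necessary,

$$-\int dy\,\tilde G_2(X+y;Y+y)\ge\delta\int\rho^2\ge cN\qquad\text{for }|x_a|,|y_b|\le r_1.$$

Restricting Eq. (3) to $|y'-y|\le r_1/2$ proves Eq. (8), with $r_0=r_1/2$. Equation (S11) and $G_1\ge0$ also give $2\pi\langle n_0\rangle=\iint G_1\ge cN$.

The Fourier inversions in Eqs. (11) and (15) are legitimate. Indeed, $R$ is a combination of three nonnegative functions: $\langle\psi_p^\dagger\psi_{p'}^\dagger\psi_{p'}\psi_p\rangle$, $\langle n_p\rangle\langle n_{p'}\rangle$ and $B$. On the plane and on the antidiagonal, each is the transform of a bounded continuous function, and is therefore integrable.

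## V. CORRELATIONS OF HIGHER ORDER

Let $M_k=\langle\psi_0^{\dagger k}\psi_0^k\rangle$. By Eq. (5), the left-hand side of Eq. (12) is the modulus of the Fourier transform of a nonnegative function. It is thus at most its value at zero momenta, $k!M_1^k-M_k$. Following Newman [8], we bound this difference through a Lee–Yang property.

Call a polynomial *stable* if it vanishes identically, or has no zero when all its variables have positive real part. By Hurwitz's theorem, limits of stable polynomials of bounded degree are stable. We use Proposition 2.2 of Lieb and Sokal [18]: if $P$ and $Q$ are stable, then so is $P(\partial)Q$.

On the lattice, associate with an operator $O$ the kernel $Q(u,v)=\langle0|e^{u\cdot a}Oe^{v\cdot a^\dagger}|0\rangle$. Multiplying $O$ on the left by $a_i^\dagger$ or $a_i$ acts on $Q$ as $u_i$ or $\partial_{u_i}$. The cutoff

$$\Theta_d=\prod_i\prod_{0\le j<n_i}(1-j/d)$$

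increases to 1 as the integer $d$ tends to infinity. Its kernel $\prod_i(1+u_iv_i/d)^d$ is stable.

We claim that left multiplication by $e^{-\beta H}$ preserves stability. By the Trotter formula, it suffices to treat two kinds of factors.

The one-body factor, including the term $-Un_i/2$, replaces $u$ by its image under a nonnegative matrix with positive diagonal. This maps the product of half-planes into itself.

The interaction factor $e^{-\tau Un_i^2/2}$ is a limit of products of the operators $1\pm\alpha u_i\partial_{u_i}$, with $\alpha>0$ small. We use Laguerre's classical argument. Fix the other variables in the right half-plane and write $Q\propto\prod_{j=1}^q(u-r_j)$, with ${\rm Re}\,r_j\le0$. Then

$$\frac{Q+\alpha uQ'}{uQ}=\frac1u+\sum_j\frac\alpha{u-r_j},\qquad\frac{u(Q-\alpha uQ')}Q=(1-\alpha q)u+\sum_{r_j\ne0}\frac\alpha{1/u-1/r_j}.$$

Both expressions have positive real part when ${\rm Re}\,u>0$ and $\alpha q<1$. This proves the claim.

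The kernel $Q$ of $O=e^{-\beta H}\Theta_d$ is therefore stable. Taking the trace in the occupation basis gives

$${\rm Tr}\big[Oe^{v\cdot a^\dagger}e^{u\cdot a}\big]=e^{\partial_u\cdot\partial_v}Q=\lim_{l\to\infty}\prod_i(1+\partial_{u_i}\partial_{v_i}/l)^l\,Q.$$

This polynomial is stable by the Lieb–Sokal result. It is nonzero at the origin.

Set all $u_i=v_i=\zeta\sqrt{\eta/2\pi}$. By number conservation we obtain a polynomial in $\zeta^2$, and stability forces its zeros onto the negative real axis. After normalization it reads

$$\prod_j(1+\lambda_j\zeta^2)=\sum_ke_k\zeta^{2k},\qquad\lambda_j>0.$$

The difference $e_1^k-k!e_k$ is the sum of $\lambda_{j_1}\cdots\lambda_{j_k}$ over tuples with a repeated index. Hence

$$e_1^k-k!\,e_k\le\binom k2\Big(\sum_j\lambda_j^2\Big)e_1^{k-2}=\binom k2(e_1^2-2e_2)\,e_1^{k-2}.$$

As $d\to\infty$, $e_k\to M_k/(k!)^2$ by monotone convergence. Since $M_2=(2-\epsilon)M_1^2$, we obtain

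$$k!M_1^k-M_k\le\frac{k(k-1)}4\,k!\,\epsilon\,M_1^k.$$

The continuum limit of SM II completes the proof of Eq. (12).

## References

[1] B. Fang, A. Johnson, T. Roscilde and I. Bouchoule, Phys. Rev. Lett. **116**, 050402 (2016); arXiv:1505.04675.

[2] I. Bouchoule, M. Arzamasovs, K. V. Kheruntsyan and D. M. Gangardt, Phys. Rev. A **86**, 033626 (2012); arXiv:1207.4627.

[3] L. Mathey, A. Vishwanath and E. Altman, Phys. Rev. A **79**, 013609 (2009).

[4] I. Lovas, B. Dóra, E. Demler and G. Zaránd, Phys. Rev. A **95**, 053621 (2017).

[5] P. Devillard, D. Chevallier, P. Vignolo and M. Albert, arXiv:2003.05868; for the trapped gas, arXiv:2109.03493.

[6] J. L. Lebowitz, Commun. Math. Phys. **35**, 87 (1974).

[7] C. M. Newman, Z. Wahrscheinlichkeitstheorie verw. Gebiete **33**, 75 (1975).

[8] C. M. Newman, Commun. Math. Phys. **41**, 1 (1975).

[9] M. Aizenman, Commun. Math. Phys. **86**, 1 (1982).

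[10] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).

[11] M. Aizenman and B. Nachtergaele, Commun. Math. Phys. **164**, 17 (1994); D. Ueltschi, J. Math. Phys. **54**, 083301 (2013).

[12] C. Benassi, B. Lees and D. Ueltschi, arXiv:1510.03215.

[13] T. Miyao, arXiv:1507.05355.

[14] *Geometric Correlation Inequalities for the Quantum XY and Dimer models*, arXiv:2612.37706.

[15] C. N. Yang and C. P. Yang, J. Math. Phys. **10**, 1115 (1969); T. C. Dorlas, J. T. Lewis and J. V. Pulé, Commun. Math. Phys. **124**, 365 (1989).

[16] O. A. McBryan and T. Spencer, Commun. Math. Phys. **53**, 299 (1977).

[17] T. Koma and H. Tasaki, Phys. Rev. Lett. **68**, 3248 (1992).

[18] E. H. Lieb and A. D. Sokal, Commun. Math. Phys. **80**, 153 (1981). For the general theory of stability preservers, see J. Borcea and P. Brändén, arXiv:0809.3087.
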